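\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{titlesec}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalsize\bfseries}{\thesubsection}{1em}{}

\theoremstyle{plain}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{IntroThm}[subsubsection]{Theorem}
\theoremstyle{definition}
\newtheorem{IntroRem}[subsubsection]{Remark}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{\large\textbf{Total distributivity by retractions and generators}}
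\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lucyshyn-Wright proved that, among categories with a small set of generators, the totally distributive ones are the essential subtoposes of presheaf toposes, and the lex totally distributive ones are the injective toposes. We deduce this theorem from two elementary lemmas. First, a category is totally distributive as soon as its Yoneda embedding has a left inverse which is a right adjoint. Second, the colimit functor of a totally distributive category inverts every map of presheaves which is bijective at the generators. The theory of continuous categories and the theorems of Walters--Street and Giraud, on which the original proof depends, are not used.
\end{abstract}

\section{Introduction}

This note gives a short and direct proof of the main theorem of Lucyshyn-Wright \cite{LW}. That theorem relates the \textit{totally distributive categories} of Rosebrugh and Wood \cite{RW} to the \textit{injective toposes} of Johnstone \cite{Jinj} and to the \textit{essential localizations} of Kelly and Lawvere \cite{KL}. We state it as \ref{thm:main}, describe the earlier proof in \ref{par:earlier}, and outline ours in \ref{par:outline}.

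Our conventions on size are those of \cite{LW}. For a locally small category $\E$, the category $\h{\E} = [\E^\op,\Set]$ need not be locally small, but it has finite limits and colimits, computed pointwise. We never enlarge the category of sets. A functor is \textit{lex} if it preserves finite limits.

\subsection{Total categories, totally distributive categories.}

Let $\E$ be locally small, with Yoneda embedding $\y:\E \to \h{\E}$. One calls $\E$ \textit{total} \cite{SW} if $\y$ has a left adjoint $c$, and \textit{lex total} if $c$ is lex. It is \textit{totally distributive} \cite{RW} if $c$ in turn has a left adjoint $t$,
$$
\xymatrix{
\E \ar@/_1.1pc/[rr]_t^{\top} \ar@/^1.1pc/[rr]^{\y}_{\top} & & {\h{\E}} \ar[ll]|c
}
$$
and \textit{lex totally distributive} \cite{LW} if $t$ is lex. Since right adjoints preserve limits, total distributivity implies lex totality. A total category is reflective in $\h{\E}$ and so has finite limits.

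We understand \textit{generators} in the weakest sense: a set of objects generates $\E$ if $h,k:u \to v$ are equal whenever $hf = kf$ for every arrow $f:g \to u$ with $g$ in the set.

\subsection{Essential subtoposes, injective toposes.}

Throughout, $\C$ denotes a small category. A \textit{geometric morphism} $s:\E \to \F$ is an adjunction $s^* \dashv s_*$ with $s^*:\F \to \E$ lex, and it is an \textit{inclusion} if $s_*$ is fully faithful. A \textit{Grothendieck topos} is a category $\E$ admitting an inclusion $s:\E \to \h{\C}$ for some $\C$. If $s^*$ has a left adjoint, $\E$ is an \textit{essential subtopos} of $\h{\C}$.

A Grothendieck topos $\E$ is a \textit{retract} of $\h{\C}$ if there are geometric morphisms $s:\E \to \h{\C}$ and $r:\h{\C} \to \E$ with $r_*s_* \cong 1$. It is \textit{quasi-injective} \cite{JJ} if it is a retract of some $\h{\C}$, and \textit{injective} if $\C$ can be taken finitely complete. Johnstone \cite{Jinj} showed that the latter condition is equivalent to injectivity with respect to inclusions. We reprove this in \S\ref{sec:ext}, so that the following theorem is established under either definition.

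\begin{IntroThm}[Lucyshyn-Wright \cite{LW}] \label{thm:main}
Let $\E$ be a locally small category.
\begin{enumerate}
\item $\E$ is an injective topos if and only if it is lex totally distributive and has a small set of generators.
\item $\E$ is an essential subtopos of a presheaf topos $\h{\C}$ if and only if it is totally distributive and has a small set of generators.
\end{enumerate}
\end{IntroThm}

\subsection{The earlier proof.} \label{par:earlier}

The argument of \cite{LW}, which is the only one we know, draws on two substantial results. To show that an injective topos is lex totally distributive, it passes to the category of points, builds a second topos from the comonad of wavy arrows, and identifies the two by the equivalence of Johnstone and Joyal \cite{JJ} between quasi-injective toposes and ind-small continuous categories. Total distributivity is then proved for presheaf categories and transferred along an adjoint triple, by a lemma of Marmolejo, Rosebrugh, and Wood \cite{MRW}. In the other direction, it treats categories with a small \textit{dense} generator. To reach arbitrary generators it cites the theorem of Walters, proved by Street \cite{St}, that a lex total category with a small set of generators is a Grothendieck topos; as \cite{LW} remarks, that proof appears to need stronger foundational assumptions. Giraud's theorem supplies a finitely complete dense generator.

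\subsection{Retractions and generators.} \label{par:outline}

We use one lemma for each direction. Lemma \ref{lem:retraction} says that $c$ and $t$ need not be constructed: from any left inverse of $\y$, and any left adjoint of that left inverse, they are obtained by splitting idempotents. Essential subtoposes and injective toposes both come with such a left inverse, so one argument covers both. Lemma \ref{lem:generators} says that $c$ inverts every map of presheaves which is bijective at the generators. The two Kan extensions from the generators therefore agree after applying $c$, and this yields the required adjoint triple at once.

The techniques have precedents. The splitting device \ref{lem:pare} is due to Par\'e (see \cite{Ma}, Exercise IV.1.4), and our use of it is modelled on the fact that continuity of categories passes to suitable retracts \cite{JJ}. In ordered settings a left inverse of the Yoneda embedding is itself a left adjoint; see Hofmann \cite{Ho}, who credits Stubbe, and compare Kock \cite{Ko} for the 2-categorical setting. The passage to the diagonal in \ref{lem:generators} is familiar from sheaf theory. The adjoint triple of \ref{prop:restrict} and the retraction of \ref{thm:forward} are those of \cite{LW}, 5.1 and 5.2, where density is a hypothesis. What we add is that the two lemmas suffice for the whole theorem.

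\begin{IntroRem}
Some further known results come out of the proof. Every quasi-injective topos is totally distributive \cite{LW}, by \ref{thm:converse}. Walters's theorem follows from \ref{prop:restrict}, which also shows that \ref{thm:main} remains true if the generators are required to be strong or dense. Finally, \ref{thm:forward} exhibits an injective topos as a retract with $r_* = s^*$. The existence of such an adjoint retraction is recorded in \cite{DLY}, \S1.3, with reference to \cite{Jele}, C4.3; we do not assume it.
\end{IntroRem}

\section{Preliminaries on Kan extensions and retracts}

Let $j:\C \to \E$ be a functor, with $\C$ small and $\E$ locally small. Restriction $\h{j}:\h{\E} \to \h{\C}$ has adjoints $\exists_j \dashv \h{j} \dashv \forall_j$, given by the Kan extension formulas (\cite{Ma}, X.3)
$$(\exists_j X)u = \colim_{u \to ja} Xa\,, \qquad (\forall_j X)u = \lim_{ja \to u} Xa\,,$$
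whose indexing categories are small. The following facts are standard.

\begin{Lem} \label{lem:kan}
\leavevmode
\begin{enumerate}
\item If $j$ is fully faithful, then $\h{j}\,\exists_j \cong 1$, and $\h{j}$ inverts both the counit $\exists_j\h{j} \to 1$ and the unit $1 \to \forall_j\h{j}$.
\item If $\C$ is finitely complete and $j$ is lex, then $\exists_j$ is lex.
\end{enumerate}
\end{Lem}
\begin{proof}
1. Kan extensions along a fully faithful functor are genuine extensions (\cite{Ma}, X.3.3): the unit $1 \to \h{j}\,\exists_j$ and the counit $\h{j}\,\forall_j \to 1$ are invertible. Now use the triangle identities.

2. Each $(u \downarrow j)$ is finitely complete, so the colimit defining $(\exists_j X)u$, taken over $(u \downarrow j)^\op$, is filtered. It therefore commutes with finite limits in $X$.
\end{proof}

A functor $B$ is a \textit{retract} of a functor $A$ if there are natural transformations $B \to A \to B$ composing to the identity. Between finitely complete categories, \textit{a retract of a lex functor is lex}: for a finite diagram $D$, the comparison $B(\lim D) \to \lim BD$ is a retract of the isomorphism $A(\lim D) \to \lim AD$.

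\begin{Lem}[Par\'e] \label{lem:pare}
Let $A:\X \to \Z$ and $U:\Z \to \X$ be functors, and suppose that idempotents split in $\Z$. If $\X(x,Uz)$ is a retract of $\Z(Ax,z)$, naturally in $x$ and $z$, then $U$ has a left adjoint which is a retract of $A$.
\end{Lem}
\begin{proof}
The hypothesis gives a natural idempotent on $\Z(Ax,z)$. By the Yoneda Lemma, it is precomposition with an idempotent natural transformation $e:A \to A$. Splitting each $e_x$ gives a retract $B$ of $A$. Then $\Z(Bx,z)$ and $\X(x,Uz)$ split the same natural idempotent, and so are naturally isomorphic.
\end{proof}

\section{Total distributivity from retractions}

\begin{Lem} \label{lem:retraction}
Let $\E$ be locally small, and let $F:\h{\E} \to \E$ be a functor with $F\y \cong 1$.
\begin{enumerate}
\item $\E$ is total, and $c$ is a retract of $F$.
\item If $F$ has a left adjoint $G$, then $\E$ is totally distributive, and $t$ is a retract of $G$.
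\end{enumerate}
\end{Lem}
\begin{proof}
Fix an isomorphism $\rho:F\y \to 1$. Idempotents split pointwise in $\h{\E}$. They therefore split in $\E$, since an idempotent $e$ is conjugate under $\rho$ to $F\y e$.

1. For $P \in \h{\E}$ and $x \in Pu$, write $\bar{x}:\y u \to P$ for the corresponding map. Define
$$\h{\E}(P,\y v) \longrightarrow \E(FP,v) \longrightarrow \h{\E}(P,\y v)$$
by $\phi \mapsto \rho_v \cdot F\phi$ and by $f \mapsto \big(x \in Pu \mapsto f \cdot F\bar{x} \cdot \rho_u^{-1}\big)$. The last expression is natural in $u$, and both maps are natural in $P$ and $v$. Their composite is the identity, because $\phi \cdot \bar{x} = \y(\phi_u x)$ and so
$$\rho_v \cdot F\phi \cdot F\bar{x} \cdot \rho_u^{-1} = \rho_v \cdot F\y(\phi_u x) \cdot \rho_u^{-1} = \phi_u x\,.$$
Apply \ref{lem:pare} with $U = \y$ and $A = F$.

2. By 1, $\E(v,cP)$ is naturally a retract of $\E(v,FP) \cong \h{\E}(Gv,P)$. Apply \ref{lem:pare} with $U = c$ and $A = G$.
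\end{proof}

\begin{Prop} \label{prop:retraction}
Let $\E$ be a Grothendieck topos, $s:\E \to \h{\C}$ a geometric morphism, and $R:\h{\C} \to \E$ a functor with $Rs_* \cong 1$. Then $\E$ has a small set of generators, and the following hold.
\begin{enumerate}
\item If $R$ is lex, then $\E$ is lex total.
\item If $R$ has a left adjoint $Q$, then $\E$ is totally distributive.
\item If moreover $Q$ is lex and $\C$ is finitely complete, then $\E$ is lex totally distributive.
\end{enumerate}
\end{Prop}
\begin{proof}
Put $j := s^*\y_\C:\C \to \E$, where $\y_\C$ is the Yoneda embedding of $\C$. Then $\E(ja,v) \cong (s_*v)a$ naturally, that is, $\h{j}\,\y \cong s_*$. Hence $F := R\,\h{j}$ satisfies $F\y \cong 1$, and \ref{lem:retraction} applies. In particular $\h{j}\,\y$ is faithful, which says that the objects $ja$ generate $\E$.

In case 1, $F$ is lex, and so is its retract $c$. In case 2, $F$ has the left adjoint $G := \exists_j Q$. In case 3, $j$ is lex, so $G$ is lex by \ref{lem:kan}(2), and so is its retract $t$.
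\end{proof}

\begin{Thm} \label{thm:converse}
Every Grothendieck topos is lex total and has a small set of generators. Essential subtoposes of presheaf toposes are totally distributive, as are quasi-injective toposes. Injective toposes are lex totally distributive.
\end{Thm}
\begin{proof}
Apply \ref{prop:retraction}, taking $R = s^*$ when $s$ is an inclusion, and $R = r_*$, $Q = r^*$ when $r$ is a retraction of $s$.
\end{proof}

\section{Essential localizations from generators}

In the next two statements, $\E$ is a lex total category and $i:\G \hookrightarrow \E$ is a small full subcategory whose objects generate $\E$.

\begin{Lem} \label{lem:generators}
If $\h{i}$ inverts a map $\alpha:P \to Q$ of $\h{\E}$, then so does $c$.
\end{Lem}
\begin{proof}
\textit{The arrow $c\alpha$ is epic.} Since $c \dashv \y$, we must show that any $\phi,\psi:Q \to \y v$ with $\phi\alpha = \psi\alpha$ are equal. They agree on $Qg$ for every $g \in \G$, because $\alpha_g$ is surjective. So for $x \in Qu$ and $f:g \to u$ with $g \in \G$,
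$$\phi_u(x) \cdot f = \phi_g\big((Qf)x\big) = \psi_g\big((Qf)x\big) = \psi_u(x) \cdot f\,.$$
As $\G$ generates, $\phi_u(x) = \psi_u(x)$.

\textit{It is monic.} The diagonal $\delta:P \to P \times_Q P$ is also inverted by $\h{i}$, so $c\delta$ is epic by the first step. The two projections $p_1,p_2$ satisfy $p_1\delta = p_2\delta$, whence $cp_1 = cp_2$. Since $c$ is lex, $(cp_1,cp_2)$ is the kernel pair of $c\alpha$.

\textit{It is invertible.} Write $m = c\alpha$. The monomorphism $\y m$ is the equalizer of its cokernel pair in $\h{\E}$, since this holds pointwise in $\Set$. As $c$ is lex, $m \cong c\y m$ is an equalizer too, and an epic equalizer is invertible.
\end{proof}

\begin{Prop} \label{prop:restrict}
The functors $s^* := c\,\exists_i$ and $s_* := \h{i}\,\y$ form a geometric inclusion $s:\E \to \h{\G}$. In particular, $\G$ is dense and $\E$ is a Grothendieck topos. If $\E$ is totally distributive, then $\h{i}\,t \dashv s^*$.
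\end{Prop}
\begin{proof}
By \ref{lem:kan}(1) and \ref{lem:generators}, $c$ inverts the counit $\exists_i\h{i} \to 1$ and the unit $1 \to \forall_i\h{i}$. The first fact shows that the counit
$$c\,\exists_i\,\h{i}\,\y \longrightarrow c\,\y \longrightarrow 1$$
of the composite adjunction $s^* \dashv s_*$ is invertible, so $s_*$ is fully faithful. The second gives
$$s^* = c\,\exists_i \;\cong\; c\,\forall_i\,\h{i}\,\exists_i \;\cong\; c\,\forall_i\,.$$
The functor $c\,\forall_i$ is lex, and it has the left adjoint $\h{i}\,t$ whenever $t \dashv c$.
\end{proof}

Here $\G$ may always be taken finitely complete. Indeed, adjoin to the given generators a terminal object and a pullback of each cospan between them, and repeat this countably many times. The resulting full subcategory is small, since $\E$ is locally small, and it still generates.

\begin{Thm} \label{thm:forward}
A totally distributive category $\E$ with a small set of generators is an essential subtopos of a presheaf topos. If $\E$ is lex totally distributive, then it is an injective topos.
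\end{Thm}
\begin{proof}
Take $\G$ finitely complete. By \ref{prop:restrict}, $s:\E \to \h{\G}$ is an inclusion and $s^*$ has the left adjoint $\h{i}\,t$. If $t$ is lex, then $r^* := \h{i}\,t$ and $r_* := s^*$ form a geometric morphism $r:\h{\G} \to \E$, and $r_*s_* = s^*s_* \cong 1$.
\end{proof}

Theorems \ref{thm:converse} and \ref{thm:forward} together prove Theorem \ref{thm:main}.

\section{Injectivity with respect to inclusions} \label{sec:ext}

For a reader who defines injective toposes by their extension property, we include Johnstone's argument that the two definitions agree. It uses one textbook fact, the finite-limit case of Diaconescu's theorem (\cite{MM}, VII.7 and VII.9): for $\C$ small and finitely complete and $\F$ a Grothendieck topos, $f \mapsto f^*\y_\C$ is an equivalence between geometric morphisms $\F \to \h{\C}$ and lex functors $\C \to \F$.

\begin{Prop}[Johnstone \cite{Jinj}]
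A Grothendieck topos $\E$ is a retract of some $\h{\C}$ with $\C$ finitely complete if and only if, for every inclusion $k:\F \to \F'$ of Grothendieck toposes, every geometric morphism $f:\F \to \E$ is isomorphic to one of the form $f'k$.
\end{Prop}
\begin{proof}
The extension property passes to retracts, so for the forward implication we may suppose that $\E = \h{\C}$. The lex functor $k_*f^*\y_\C$ corresponds to some $f':\F' \to \h{\C}$, and $f'k \cong f$ because $k^*k_* \cong 1$.

Conversely, \ref{thm:converse} and \ref{prop:restrict} give an inclusion $s:\E \to \h{\G}$ with $\G$ finitely complete. An extension of $1_\E$ along $s$ is a retraction.
\end{proof}

\end{document}
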